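\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{chngcntr}
\usepackage{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\Mmod}{\mathcal{M}}
\newcommand{\HZ}{H_{\ZZ}}
\newcommand{\HR}{H_{\RR}}
\newcommand{\HC}{H_{\CC}}
\newcommand{\TZ}{T_{\ZZ}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{A short proof of Schnell's theorem on limits of integral classes}
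\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schnell's extended locus of Hodge classes rests on the following theorem: in a
polarized variation of Hodge structure, the integral classes of bounded
self-intersection number have an analytic closure in a space built from the
associated Hodge module. We prove this theorem in full generality, without the
several-variable $\SL(2)$-orbit theorem, the Hodge norm estimates, or
o-minimality. The underlying finiteness statement, which includes that of
Cattani, Deligne, and Kaplan, is derived from the nilpotent orbit theorem, a
Schwarz lemma for flat sections with few Hodge components, and Dirichlet's
approximation theorem.
\end{abstract}

\maketitle

\section{Overview}

\subsection{A product of two elliptic curves}

This note gives a new proof of the main theorem of \cite{Sch14}, which describes
the limits of integral classes in a degenerating variation of Hodge structure. A
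small example shows what kind of behavior a proof has to account for.

Let $E_z=\CC/(\ZZ+\ZZ z)$. The groups $H^1(E_{z_1})\otimes H^1(E_{z_2})(1)$ form
a variation of Hodge structure of weight zero on $(\Delta^*)^2$, with coordinates
$s_j=e^{2\pi i z_j}$. An integral class has a single period
\[
  \nu=az_1z_2+bz_1+cz_2+d,\qquad a,b,c,d\in\ZZ,
\]
and is a Hodge class where $\nu=0$. The class with period $z_1-z_2$ sweeps out
the surface $s_1=e^{2\pi i\nu}s_2$ in $(\Delta^*)^2\times\CC$. The closure of
this surface is analytic, and contains the entire line over the origin. The class
is not monodromy invariant. But its period only stays bounded when
$(\Im z_1,\Im z_2)$ goes to infinity in the direction $(1,1)$, and the class is
invariant under the monodromy in that direction. The heart of the general proof
is to produce such a direction.

\subsection{Statement of the result}

Let $X$ be a complex manifold, $X_0\subseteq X$ the complement of a nowhere dense
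closed analytic subset, and $\shH$ a variation of $\ZZ$-Hodge structure of weight
zero on $X_0$, polarized by $Q$. For $K\geq0$, the pairs $(x,h)$ with
$h\in\shH_{\ZZ,x}$ and $\abs{Q(h,h)}\leq K$ form a covering space $\TZ(K)$ of
$X_0$.

Let $(\Mmod,F_\bullet\Mmod)$ be the filtered left $\mathscr{D}$-module of the
Hodge module with strict support $X$ that extends $\shH$
\cite[Theorem~3.21]{Saito}, indexed so that $F_{-p}\Mmod$ restricts to $F^p\shH$
on $X_0$. For a coherent sheaf $\mathcal{F}$, write $T(\mathcal{F})$ for the
analytic spectrum of its symmetric algebra. The points of $T(\mathcal{F})$ are
linear functionals on the fibers of $\mathcal{F}$, and sections of $\mathcal{F}$
are holomorphic functions on $T(\mathcal{F})$. Restricting $Q(h,-)$ to
$F^1\shH_x$ defines a holomorphic mapping
\[
  \eps\colon\TZ(K)\to T(F_{-1}\Mmod).
\]

\begin{theorem}[Schnell]\label{thm:main}
The set $\eps\bigl(\TZ(K)\bigr)$ has an analytic closure in $T(F_{-1}\Mmod)$.
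\end{theorem}

It follows that $\eps$ extends to a finite mapping on a normal analytic space
(Corollary~\ref{cor:extension}). The preimage of the zero section under this
mapping is the extended locus of Hodge classes.

\subsection{Earlier work}

The proof in \cite{Sch14} strengthens the main technical result of Cattani,
Deligne, and Kaplan \cite{CDK}, and follows their method. It needs the
several-variable $\SL(2)$-orbit theorem \cite{CKS}, the resulting simultaneous
splitting of several weight filtrations, and an induction over variations of
Hodge structure on graded quotients. Bakker, Klingler, and Tsimerman \cite{BKT}
later gave an o-minimal proof of the theorem of \cite{CDK}, and their approach
was extended to self-dual classes in \cite{BGST}. It relies on the
several-variable Hodge norm estimates and on reduction theory, and it does not
treat the approximate Hodge classes that occur in Theorem~\ref{thm:main}.

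None of these tools appears below. The finiteness statement,
Theorem~\ref{thm:finite}, uses only two facts about period mappings: they are
distance-decreasing, and they satisfy the nilpotent orbit theorem. Its proof
involves no weight filtrations. The limit mixed Hodge structure is used once, in
\S\ref{par:sections}, to write down sections of $F_{-1}\Mmod$.

Several ideas are borrowed. The plan of showing that a class is invariant in the
direction of fastest degeneration, and then retreating along that direction,
comes from \cite[\S4]{CDK}; Proposition~\ref{prop:lower} takes the place of
Lemmas~4.4 and~4.5 there. The norm $\abs{\,\cdot\,}_y$ is a variant of a
quantity in \cite{Sch12}. Sabbah and Schnell \cite{SS} use subharmonicity to
bound the Hodge norm of invariant flat sections, and Lemma~\ref{lem:PL} extends
their bound. Hu, L\"u, and Zuo \cite[\S4]{HLZ} prove a sharp Schwarz inequality
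for flat sections in terms of the weight of an effective variation; what we need
in Lemma~\ref{lem:schwarz} is an exponent that depends only on the Hodge
components of the section itself. The minimization in \S\ref{par:proof} is in the
spirit of Ekeland's variational principle. Finally, Section~\ref{sec:closure}
follows \cite{Sch14} in its choice of sections, its toric equations, and its
reduction to normal crossings. No result of \cite{Sch14} or \cite{CDK} is
assumed.

\subsection{The idea of the proof}

Here is a sketch in the case of one variable, with monodromy $e^N$. Let $h$ be an
integral class of bounded self-intersection number that is a Hodge class at a
point of large height $y=\Im z$. Suppose that $Nh\neq0$, and let $v=N^{k+1}h$ be
the last nonzero vector among $Nh,N^2h,\dotsc$. Both $N^kh$ and $yv$ have Hodge
norm $O(y^{-k})$. Now descend to height $ty$, with $t$ small. There the flat
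section $N^kh-iyv$ has essentially only $2k+2$ Hodge components, and our Schwarz
lemma says that its norm grows by at most about $t^{-k-1/2}$. For $t$ near $1/y$,
this makes the norm of $v$ roughly $y^{-1/2}$ or less near a fixed base point.
That is impossible for a nonzero integral vector, and so $Nh=0$.

With several variables, the same estimate and Dirichlet's theorem give a
direction close to $\Im z$ in which $h$ is invariant. Moving along it brings $z$
back towards a compact set, where finiteness is obvious.

\section{Finiteness in the normal crossing case}\label{sec:local}

\subsection{Main result}\label{par:setup}

Let $\shH$ be a polarized variation of $\ZZ$-Hodge structure of weight zero and
rank $r$ on $(\Delta^*)^n$. Pull it back to $\HH^n$ by $s_j=e^{2\pi iz_j}$, and
write $z=x+iy$. Let $\HZ$ be the lattice of flat integral sections, $\Phi(z)$ the
Hodge filtration on $\HC$, and $\norm{\,\cdot\,}_z$ the Hodge norm. The component
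of type $(p,-p)$ of a vector $v$ is denoted by $v_p$. We assume that the
monodromy operators are $e^{N_1},\dotsc,e^{N_n}$, where the $N_j$ are commuting
nilpotent endomorphisms of $\HZ$. With $N(c)=\sum c_jN_j$, we then have
\[
  \Phi(z+a)=e^{N(a)}\Phi(z),\qquad \norm{e^{N(a)}v}_{z+a}=\norm{v}_z
  \qquad(a\in\ZZ^n).
\]
The nilpotent orbit theorem \cite[Theorem~4.12]{Schmid} says that
\[
  \Psi(s)=e^{-N(z)}\Phi(z)
\]
extends to a holomorphic mapping from $\Delta^n$ to the flag variety.

Fix a norm $\abs{\,\cdot\,}$ on $\HC$, and put $\one=(1,\dotsc,1)$. For
$y\geq\one$ and $k\in\NN$, define
\[
  \abs{v}_y=\sum_{\alpha\in\NN^n}y^\alpha\abs{N^\alpha v},\qquad
  d_k(z,v)=\min_{\psi\in\Psi^{-k}(s)}\bigl\lvert e^{-N(z)}v-\psi\bigr\rvert_y.
\]
Then $d_k$ is continuous, and $d_k(z,-)$ is a seminorm with kernel
$\Phi^{-k}(z)$. Set
\[
  \Sigma=\{\,z\in\HH^n : 0\leq x_j\leq1\text{ and }y_j\geq1\text{ for all }j\,\},
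  \qquad R(z)=\max_j y_j.
\]
This section is devoted to the following result.

\begin{theorem}\label{thm:finite}
Given $K,B\geq0$, the vectors $h$ and $e^{-N(z)}h$ are bounded on the set of all
$(z,h)\in\Sigma\times\HZ$ with $Q(h,h)\leq K$ and $d_0(z,h)\leq B$.
\end{theorem}

For $B=0$, this is the finiteness theorem for Hodge classes in \cite{CDK}. Below,
$C$ stands for a positive constant whose value may change from line to line.

\subsection{A Schwarz lemma for flat sections}

Consider a polarized variation of Hodge structure of weight zero on a half-plane
with coordinate $w$. Let $D$ be the component of the flat connection that
preserves the Hodge decomposition; it is compatible with the Hodge metric. Let
$\theta$ be the Higgs field, evaluated on $\partial/\partial w$, and $\theta^*$
its adjoint. Then $\theta$ commutes with $D_{\bar w}$, and the components of a
flat section $\xi$ satisfy
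\begin{equation}\label{eq:flat}
  D_w\xi_p=-\theta\xi_{p+1},\qquad D_{\bar w}\xi_p=-\theta^*\xi_{p-1}.
\end{equation}
By the distance-decreasing property \cite[Corollary~3.17]{Schmid}, the Higgs
field is bounded in the Poincar\'e metric, by a constant that depends only on the
Hodge numbers. With such a constant, \eqref{eq:flat} gives
\begin{equation}\label{eq:lipschitz}
  \norm{\xi}_{w'}\leq e^{C\operatorname{dist}(w,w')}\norm{\xi}_w,
\end{equation}
where $\operatorname{dist}$ is the hyperbolic distance.

We need a second-order inequality as well. Put
\[
  c_p=\langle\theta\xi_p,\xi_{p-1}\rangle,\qquad
  b_p=\norm{\theta\xi_p}^2+\norm{\theta^*\xi_{p-1}}^2.
\]
From \eqref{eq:flat}, we get $\partial_w\norm{\xi_p}^2=-c_p-c_{p+1}$ and
$\partial_{\bar w}c_p=-b_p$. Choose constants $\omega_p\geq0$, and set
$\Omega_p=\omega_p+\omega_{p-1}$. The function $f=\sum\omega_p\norm{\xi_p}^2$
then has
\[
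  f_w=-\sum\Omega_pc_p,\qquad f_{w\bar w}=\sum\Omega_pb_p\geq0.
\]
For any $\tau_p\in[0,1]$,
\begin{align*}
  \abs{c_p}&\leq\tau_p\norm{\xi_p}\,\norm{\theta^*\xi_{p-1}}
     +(1-\tau_p)\norm{\xi_{p-1}}\,\norm{\theta\xi_p}\\
  &\leq b_p^{1/2}\bigl(\tau_p^2\norm{\xi_p}^2
     +(1-\tau_p)^2\norm{\xi_{p-1}}^2\bigr)^{1/2},
\end{align*}
and so the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:CS}
  \abs{f_w}^2\leq f_{w\bar w}\sum_p
  \bigl(\Omega_p\tau_p^2+\Omega_{p+1}(1-\tau_{p+1})^2\bigr)\norm{\xi_p}^2.
\end{equation}
With $\omega_p=1$ and $\tau_p=1/2$, this is the familiar fact that
$\log\norm{\xi}$ is subharmonic. Another choice of constants gives the next
lemma.

\begin{lemma}\label{lem:schwarz}
Let $\xi$ be a flat section on the half-plane $\Im w>t/2$, where $0<t\leq1$. Fix
a set of $\ell+1$ consecutive integers, and let $\xi'$ be the sum of the $\xi_p$
with $p$ outside this set. Suppose that, for some $\eta\geq0$,
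\[
  \norm{\xi'}_w\leq\abs{w}\,\norm{\xi}_w+\eta\qquad\text{whenever }\abs{w}\leq1.
\]
Then for every $\kappa>\ell/2$, one has
\[
  \norm{\xi}_{it}\leq Ct^{-\kappa}\bigl(\norm{\xi}_i+\eta\bigr),
\]
where $C$ depends only on $\ell$, $\kappa$, and the Hodge numbers.
\end{lemma}

\begin{proof}
We may assume that $\eta>0$ and, after shifting the index $p$, that the set is
$\{0,\dotsc,\ell\}$. Take $\omega_p=p!\,(\ell-p)!$ on this set and $\omega_p=0$
outside of it, and take $\tau_p=p/(\ell+1)$ for $0\leq p\leq\ell+1$. For these
$p$, we have $\Omega_p\tau_p=\omega_p$ and $\Omega_p(1-\tau_p)=\omega_{p-1}$; all
other $\Omega_p$ vanish. The coefficient of $\norm{\xi_p}^2$ in \eqref{eq:CS} is
therefore
\[
  \omega_p(\tau_p+1-\tau_{p+1})=\frac{\ell}{\ell+1}\,\omega_p
  \qquad\text{for }0\leq p\leq\ell.
\]
It equals $\ell!$ for $p=-1$ and $p=\ell+1$, and zero otherwise. Hence
\[
  \abs{f_w}^2\leq f_{w\bar w}\Bigl(\frac{\ell}{\ell+1}f+\ell!\,\norm{\xi'}^2\Bigr).
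\]
Choose $0<\rho\leq1/4$ with
$\ell/(\ell+1)+81\,\ell!\,\rho^2\leq2\kappa/(2\kappa+1)$, and put
$\tilde f=f+(\eta/\rho)^2$. For $\abs{w}\leq2\rho$, the hypothesis and the
inequality $\norm{\xi}\leq f^{1/2}+\norm{\xi'}$ give
$\norm{\xi}\leq4\tilde f^{1/2}$, and then $\norm{\xi'}\leq9\rho\tilde f^{1/2}$.
In that region, we thus have
\[
  \abs{\tilde f_w}^2\leq\frac{2\kappa}{2\kappa+1}\,\tilde f\,\tilde f_{w\bar w},
\]
which says that the positive function $\varphi=\tilde f^{-1/(2\kappa)}$ is
superharmonic.

If $t\geq\rho$, the lemma follows from \eqref{eq:lipschitz}. Otherwise, $\varphi$
is superharmonic on the disk with center $i\rho$ and radius $\rho-t/2$. Let $U$
be the closed concentric disk of half that radius. The minimum principle on the
annulus between the two disks shows that
\[
  \varphi(it)\geq\min\Bigl(1,\ \log_2\frac{\rho-t/2}{\rho-t}\Bigr)\cdot\min_U\varphi
  \geq t\cdot\min_U\varphi,
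\]
and so $\tilde f(it)\leq t^{-2\kappa}\max_U\tilde f$. The hyperbolic distance
from $i$ to the points of $U$ is bounded in terms of $\rho$. By
\eqref{eq:lipschitz}, we get $\max_U\tilde f\leq C(\norm{\xi}_i+\eta)^2$.
\end{proof}

\subsection{Distance to the Hodge filtration}

We return to the setting of \S\ref{par:setup}, and only consider points with
$y\geq\one$. Applying \eqref{eq:lipschitz} to one coordinate at a time, we find a
constant $A$ such that
\begin{equation}\label{eq:crude}
  (2+\abs{z})^{-A}\abs{v}\leq\norm{v}_z\leq(2+\abs{z})^A\abs{v}.
\end{equation}
We also have
\begin{equation}\label{eq:N}
  \norm{N_jv}_z\leq Cy_j^{-1}\norm{v}_z.
\end{equation}
Indeed, let $q=\lfloor y_j\rfloor$. The hyperbolic distance from $z_j$ to $z_j-q$
is at most $1$, so $e^{qN_j}$ is bounded in the Hodge norm at $z$. The same is
then true for its logarithm $qN_j$, which is a fixed polynomial in $e^{qN_j}$.

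\begin{lemma}\label{lem:PL}
One has $\norm{e^{N(z)}v}_z\leq C\abs{v}_y$ for all $v\in\HC$. Consequently,
\begin{equation}\label{eq:dist}
  \Bigl\lVert\sum_{p<-k}v_p\Bigr\rVert_z\leq C\,d_k(z,v).
\end{equation}
\end{lemma}

\begin{proof}
Assume $v\neq0$. Put $\xi=e^{N(z)}v$, and $z(w)=z+(w-i)(y-\one)$ for
$\Im w\geq0$. For real $w$, the imaginary part of $z(w)$ is $\one$. On the set of
such points $z'$, the norms $\norm{e^{N(z')}(-)}_{z'}$ are uniformly equivalent
to $\abs{\,\cdot\,}$, because they are periodic in $x'$. Therefore
\[
  \norm{\xi}_{z(w)}\leq C\bigl\lvert e^{(i-w)N(y-\one)}v\bigr\rvert
  \leq C\abs{w+i}^r\abs{v}_y\qquad(w\in\RR).
\]
The function $\log\norm{\xi}_{z(w)}-r\log\abs{w+i}$ is subharmonic, and grows at
most logarithmically by \eqref{eq:crude}. By the Phragm\'en--Lindel\"of
principle, its value at $w=i$ is at most its supremum on $\RR$. This proves the
first assertion. The left-hand side of \eqref{eq:dist} is the Hodge distance from
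$v$ to $\Phi^{-k}(z)$, so the second assertion follows by applying the first one
to $e^{-N(z)}v-\psi$.
\end{proof}

For real $h$, the component $h_{-p}$ is the conjugate of $h_p$, and we obtain
\begin{equation}\label{eq:Q}
  \norm{h}_z^2=Q(h,h)+4\sum_{\substack{p<0\\ p\text{ odd}}}\norm{h_p}_z^2
  \leq Q(h,h)+C\,d_0(z,h)^2.
\end{equation}
It is convenient to combine our two measurements into the norm
\[
  E_k(z,v)=\norm{v}_z+d_k(z,v).
\]

\subsection{Moving away from the boundary}

For the rest of this section, $z$ denotes a \emph{sequence} in $\Sigma$ with
$R=R(z)\to\infty$. Vectors and numbers may vary along the sequence, but
$k,\delta,\gamma,\lambda,\rho$ are fixed. We suppress the index, and freely
discard finitely many terms. The notation $a\preceq b$ means that
$a\leq R^{o(1)}b$; its meaning does not change if $R$ is replaced by
$R^{\lambda+o(1)}$ with $\lambda>0$.

Call the sequence \emph{regular} if all the limits
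$\lambda_j=\lim\log y_j/\log R$ exist. Every sequence has a regular subsequence.
For a regular sequence, we put
\[
  J=\{\,j:\lambda_j=1\,\}\neq\emptyset,
\]
and view $\CC^J$ as a coordinate subspace of $\CC^n$. The nilpotent orbit theorem
enters through the following lemma.

\begin{lemma}\label{lem:orbit}
Let $z$ be regular, and let $v\in\HC$.
\begin{enumerate}
\item[(a)] If $j\in J$, then $E_{k+1}(z,N_jv)\preceq R^{-1}E_k(z,v)$.
\item[(b)] Let $\lambda>0$. For all $c\in\CC^J$ such that
$R^\lambda\leq y_j+\Im c_j\leq y_j$ for $j\in J$, one has
\[
  d_k\bigl(z+c,e^{N(c)}v\bigr)\leq d_k(z,v)+e^{-R^\lambda}\norm{v}_z.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi\in\Psi^{-k}(s)$ realize the minimum in the definition of $d_k(z,v)$. By
\eqref{eq:crude},
\[
  \abs{\psi}\leq2\abs{e^{-N(z)}v}_y\leq R^C\norm{v}_z.
\]
Using a fixed holomorphic frame of the bundle $\Psi^{-k}$, extend $\psi$ to a
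section $\psi(-)$ with constant coefficients. This section and its first
derivatives are bounded by $C\abs{\psi}$ on the polydisk of radius $e^{-2\pi}$.

Griffiths transversality for $e^{N(z)}\psi(s)$ says that
$N_j\psi+2\pi is_j\,\partial\psi/\partial s_j$ lies in $\Psi^{-k-1}(s)$. Since
$y_j\abs{N_j(-)}_y\leq\abs{-}_y$, it follows that
\[
  d_{k+1}(z,N_jv)\leq y_j^{-1}d_k(z,v)+R^Ce^{-2\pi y_j}\norm{v}_z.
\]
Together with \eqref{eq:N}, this proves (a).

In (b), let $s'$ be the image of $z+c$, so that
$\abs{s'-s}\leq Ce^{-2\pi R^\lambda}$. We have
$e^{-N(z+c)}e^{N(c)}v=e^{-N(z)}v$ and
$\abs{\,\cdot\,}_{y+\Im c}\leq\abs{\,\cdot\,}_y$. The left-hand side is therefore
at most
\[
  d_k(z,v)+\abs{\psi(s')-\psi}_y\leq d_k(z,v)+R^Ce^{-2\pi R^\lambda}\norm{v}_z.
  \qedhere
\]
\end{proof}

For $0<\delta\leq1$, a \emph{$\delta$-direction} is a sequence $a\in\RR^J$ with
$\abs{a_j-y_j}\leq R^{1-\delta}$ for all $j\in J$. Given one, choose
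$0<\gamma<\delta$, and put
\begin{equation}\label{eq:slide}
  t=R^{-\gamma},\qquad z'=z-i(1-t)a.
\end{equation}
Then $z'\in\Sigma$, with $y_j'=(1+o(1))\,ty_j$ for $j\in J$, and $y_j'=y_j$ for
$j\notin J$.

\begin{lemma}\label{lem:slide}
In this situation, let $u\in\HR$.
\begin{enumerate}
\item[(a)] If $N(a)u=0$, then $E_k(z',u)\preceq t^{-k}E_k(z,u)$.
\item[(b)] If $N(a)^2u=0$, then
$E_{k+1}\bigl(z',N(a)u\bigr)\preceq t^{-k-1/2}E_k(z,u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pull back the variation to the half-plane $\Im w>t/2$ by $z(w)=z+(w-i)a$. Note
that $z(i)=z$ and $z(it)=z'$. For $\abs{w}\leq1$, Lemma~\ref{lem:orbit}(b)
applies to $c=(w-i)a$, with any $0<\lambda<1-\gamma$. For every $v\in\HC$, we get
\begin{equation}\label{eq:transport}
  d_k\bigl(z(w),e^{(w-i)N(a)}v\bigr)\leq E_k(z,v).
\end{equation}
In (a) and (b), this with $w=it$ takes care of the terms $d_k$ and $d_{k+1}$
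(for (b), see the bound on $E_{k+1}(z,v)$ below). It remains to bound the Hodge
norms. All Hodge components will be taken at $z(w)$, with $\abs{w}\leq1$.

(a) By \eqref{eq:transport} and \eqref{eq:dist}, the components of $u$ with
$p<-k$ are bounded by $CE_k(z,u)$. Since $u$ is real, so are those with $p>k$.
Apply Lemma~\ref{lem:schwarz} to $u$, with $\ell=2k$ and $\kappa$ arbitrarily
close to $k$.

(b) Put $v=N(a)u$. Lemma~\ref{lem:orbit}(a) gives
$E_{k+1}(z,v)\preceq E_k(z,u)$. By \eqref{eq:transport} and \eqref{eq:dist},
there is some $\eta\preceq E_k(z,u)$, independent of $w$, that bounds
\begin{itemize}
\item the sum of the components of $u+(w-i)v$ with $p<-k$, and
\item the sum of the components of $v$ with $p<-k-1$.
\end{itemize}
The components of both $u$ and $v$ with $p<-k-1$ are therefore $O(\eta)$. By
conjugation, so are those with $p>k+1$. Now consider the flat section
\[
  \xi=u-iv=\bigl(u+(w-i)v\bigr)-wv.
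\]
Because $u$ and $v$ are real, $\norm{\xi}^2=\norm{u}^2+\norm{v}^2$ at every
point. Hence the part $\xi'$ of $\xi$ outside the range $-k\leq p\leq k+1$
satisfies $\norm{\xi'}\leq\abs{w}\,\norm{\xi}+C\eta$. Lemma~\ref{lem:schwarz},
with $\ell=2k+1$, now gives
\[
  \norm{v}_{z'}\leq\norm{\xi}_{z'}\preceq t^{-k-1/2}\bigl(\norm{\xi}_z+\eta\bigr)
  \preceq t^{-k-1/2}E_k(z,u).\qedhere
\]
\end{proof}

Part (a), applied to $v$, would only give the factor $t^{-k-1}$. The saving of
$t^{1/2}$ in part (b) is what drives the proof.

\subsection{A lower bound for integral classes}

\begin{proposition}\label{prop:lower}
Let $z$ be regular and $\rho>0$. There is no sequence of nonzero vectors
$u\in\HZ$ with $E_k(z,u)\preceq R^{-k-\rho}$.
\end{proposition}

\begin{proof}
Suppose otherwise. Among all counterexamples $(z,u,k,\rho)$, choose one for which
$J$ is as large as possible. Let $\alpha\in\NN^J$ be maximal with
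$N^\alpha u\neq0$; along a subsequence, $\alpha$ is constant. By
Lemma~\ref{lem:orbit}(a), we may replace $(u,k)$ by
$(N^\alpha u,k+\abs{\alpha})$, and so assume that $N_ju=0$ for all $j\in J$.

Choose $0<\lambda<1$ with $\lambda\geq\lambda_j$ for all $j\notin J$. Use
\eqref{eq:slide} with the $1$-direction $a=(y_j)_{j\in J}$ and with
$\gamma=1-\lambda$. Then $R'=R(z')=R^{\lambda+o(1)}$, and
Lemma~\ref{lem:slide}(a) gives
\[
  E_k(z',u)\preceq R^{-\lambda k-\rho}\preceq(R')^{-k-\rho/\lambda}.
\]
The sequence $z'$ is regular, with exponents $1$ for $j\in J$ and
$\lambda_j/\lambda$ for $j\notin J$. If $\lambda_j>0$ for some $j\notin J$, take
$\lambda$ to be the largest such $\lambda_j$; this produces a counterexample with
a larger set $J$. Otherwise, we can take $\lambda$ so small that
$\rho/\lambda>A$. This contradicts \eqref{eq:crude}, because $\abs{u}$ is bounded
from below.
\end{proof}

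\subsection{Partial monodromy invariance}

\begin{proposition}\label{prop:invariant}
Let $z$ be regular, and let $u\in\HZ$ satisfy $E_k(z,u)\preceq R^{-k}$. Then for
some $\delta>0$, there is a $\delta$-direction $a$ with $N(a)u=0$.
\end{proposition}

\begin{proof}
We treat all $\shH$ and all $k$ at once, by induction on the least $e$ such that
$N^\alpha u=0$ along the whole sequence whenever $\abs{\alpha}=e$. If $e\leq1$,
take $a=(y_j)_{j\in J}$.

Suppose that $e\geq2$. By Lemma~\ref{lem:orbit}(a), the vector $(N_ju)_{j\in J}$
in the direct sum $\shH^{\oplus J}$ satisfies the hypothesis with $k+1$ in place
of $k$, and its value of $e$ is smaller. We thus get a $\delta$-direction $a$
with $N(a)N_ju=0$ for all $j\in J$; in particular, $N(a)^2u=0$. Decrease $\delta$
so that $y_j\leq R^{1-\delta}$ for $j\notin J$, and use \eqref{eq:slide} with
$\gamma=\delta/2$. Then $z'$ is regular, and $R'=R(z')=(1+o(1))\,tR$. The two
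parts of Lemma~\ref{lem:slide} give
\begin{align*}
  E_{k+1}(z',N_ju)&\preceq(R')^{-k-1}\qquad(j\in J),\\
  E_{k+1}\bigl(z',N(a/R)u\bigr)&\preceq t^{1/2}(R')^{-k-1}.
\end{align*}
Put $L=t^{-1/(2n+2)}$. By Dirichlet's approximation theorem, there are an integer
$1\leq\nu\leq L^n$ and a vector $q\in\ZZ^J$ with
$\abs{q_j-\nu a_j/R}\leq1/L$ for all $j\in J$. The integral vector $N(q)u$ then
satisfies
\[
  E_{k+1}\bigl(z',N(q)u\bigr)\preceq\bigl(L^nt^{1/2}+L^{-1}\bigr)(R')^{-k-1}
  =2L^{-1}(R')^{-k-1}.
\]
As $L$ is a fixed positive power of $R$, Proposition~\ref{prop:lower} shows that
$N(q)u=0$ for all but finitely many terms. The coordinates of $Rq/\nu$ differ
from those of $a$ by at most $R/L$. Hence $Rq/\nu$ is a $\delta'$-direction for
$0<\delta'<\delta/(4n+4)$, and it has the required property.
\end{proof}

\subsection{Proof of the finiteness theorem}\label{par:proof}

Suppose that Theorem~\ref{thm:finite} is false. Then there is a sequence
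$(z^0,h)\in\Sigma\times\HZ$ with $Q(h,h)\leq K$ and $d_0(z^0,h)\leq B$, along
which $\abs{h}+\abs{e^{-N(z^0)}h}\to\infty$. For each term, choose a point $z$
that minimizes the continuous function
\[
  z\mapsto d_0(z,h)-\frac{1}{R(z)}
\]
on the compact set
\[
  S=\bigl\{\,z\in\Sigma : R(z)\leq R(z^0)\text{ and }
     e^{-N(z)}h=e^{-N(z^0)}h\,\bigr\}.
\]
Then $d_0(z,h)\leq B+1$, and so $E_0(z,h)$ is bounded by \eqref{eq:Q}. If $R(z)$
were bounded along a subsequence, then $h$ and $e^{-N(z)}h$ would be bounded
along it, too. Thus $R=R(z)\to\infty$, and we may assume that $z$ is regular.

Proposition~\ref{prop:invariant}, with $k=0$, gives a $\delta$-direction $a$ such
that $N(a)h=0$. The point $z'=z-ia/2$ then belongs to $S$, and
$R(z')=(1/2+o(1))R$. By Lemma~\ref{lem:orbit}(b),
\[
  d_0(z',h)-\frac{1}{R(z')}\leq d_0(z,h)+Ce^{-\sqrt R}-\frac{2+o(1)}{R}
  <d_0(z,h)-\frac1R
\]
once $R$ is large. This contradicts the choice of $z$, and proves
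Theorem~\ref{thm:finite}.\qed

\section{Analyticity of the closure}\label{sec:closure}

\subsection{Sections of the Hodge module}\label{par:sections}

We keep the assumptions of \S\ref{par:setup}, and take $X=\Delta^n$. Two standard
facts are needed.

First, Deligne's splitting of the limit mixed Hodge structure gives a grading
$\HC=\bigoplus_pI^p$ of the filtration $F=\Psi(0)$, such that
$N_jI^p\subseteq I^{p-1}$, and such that $Q(I^p,I^{p'})=0$ unless $p+p'=0$. Near
the origin, one can write $\Psi(s)=g(s)F$, where $g$ is holomorphic, $g(s)$
preserves $Q$, and $g(s)-1$ strictly lowers the degree \cite[\S\S1--2]{CK}. Fix a
polydisk $U$ around the origin, of radius at most $e^{-2\pi}$, such that $g$ is
defined near its closure. Put $U^*=U\cap(\Delta^*)^n$ and $G(z)=e^{N(z)}g(s)$.

Second, the Hodge bundles of Deligne's canonical extension are contained in the
corresponding sheaves $F_{-p}\Mmod$ \cite[\S3.10]{Saito}. Concretely, $Gv$ is a
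section of $F_{-p}\Mmod$ over $U$ for every $v\in F^p$.

The operator
\[
  B_j(s)=G^{-1}\frac{\partial G}{\partial z_j}
  =g^{-1}N_jg+2\pi is_j\,g^{-1}\frac{\partial g}{\partial s_j}
\]
strictly lowers the degree. By Griffiths transversality, it is therefore
homogeneous of degree $-1$. On the divisor $s_j=0$, it equals $g^{-1}N_jg$, whose
part of degree $-1$ is $N_j$. It follows that both $B_j-N_j$ and $N_jg-gN_j$ are
divisible by $s_j$. Since differentiation takes $F_{-2}\Mmod$ into $F_{-1}\Mmod$,
we see that
\[
  \frac{GN_jv}{s_j}=2\pi i\,\frac{\partial(Gv)}{\partial s_j}
     -G\,\frac{B_j-N_j}{s_j}\,v
\]
is a section of $F_{-1}\Mmod$ for every $v\in F^2$.

Use $Q$ to identify the dual spaces of $F^1$ and $F^2$ with $I^{<0}$ and
$I^{<-1}$, and put $V=I^{<0}\oplus(I^{<-1})^n$. The sections $Gv$ (for
$v\in F^1$) and $-GN_jv/s_j$ (for $v\in F^2$) define a holomorphic mapping
\[
  \chi\colon T(F_{-1}\Mmod)\big\vert_U\to U\times V.
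\]
It is injective over $U^*$, where the sections $Gv$ already generate $F^1\shH$.
For $v\in\HC$, let $\beta=\beta(s,v)$ be the component of $g(s)^{-1}v$ in
$I^{<0}$, and define
\[
  \mu(s,v)=\bigl(\beta,\ N_1\beta/s_1,\dotsc,N_n\beta/s_n\bigr)\in V.
\]
Since $G$ preserves $Q$ and the $N_j$ are skew, the point of $\TZ(K)$ represented
by $(z,h)$ is sent by $\chi\circ\eps$ to $\bigl(s,\mu(s,e^{-N(z)}h)\bigr)$.

\begin{lemma}\label{lem:compare}
For $s\in U^*$, one has $d_0(z,h)\leq C\,\abs{\mu(s,e^{-N(z)}h)}$.
\end{lemma}

\begin{proof}
Write $\beta$ and $\mu$ for the values at $(s,e^{-N(z)}h)$. As
$e^{-N(z)}h-g\beta\in\Psi^0(s)$, it is enough to bound $\abs{g\beta}_y$. The term
with $\alpha=0$ is at most $C\abs{\mu}$. For $\alpha\neq0$, choose $j$ with
$\alpha_j>0$ and with $y_j$ as large as possible. Then
\[
  y^\alpha\abs{N^\alpha g\beta}\leq Cy_j^{\abs{\alpha}}\abs{N_jg\beta}
  \leq Cy_j^{\abs{\alpha}}\bigl(\abs{N_j\beta}+\abs{s_j}\,\abs{\beta}\bigr)
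  \leq Cy_j^{\abs{\alpha}}e^{-2\pi y_j}\abs{\mu}\leq C\abs{\mu}.\qedhere
\]
\end{proof}

\subsection{The normal crossing case}\label{par:NC}

We now prove Theorem~\ref{thm:main} over $U$. Recall that if $Z$ and $D$ are
closed analytic subsets of an analytic space, then the closure of $Z\setminus D$
is analytic, being a union of irreducible components of $Z$.

For $h\in\HZ$ with $\abs{Q(h,h)}\leq K$, consider the set
\[
  Z_h=\bigl\{\,\bigl(s,v,\mu(s,v)\bigr) : s=e^{2\pi iz}\in U^*,\
     v=e^{-N(z)}h\,\bigr\}\subseteq U\times\HC\times V,
\]
which only depends on the monodromy orbit of $h$. Let us check that its closure
is analytic. The subspace $P=\{z\in\CC^n:N(z)h=0\}$ is defined over $\mathbb{Q}$.
Orbits of unipotent groups on affine varieties are closed
\cite[Proposition~4.10]{Borel}, so $z\mapsto e^{-N(z)}h$ identifies $\CC^n/P$
with a closed submanifold $O\subseteq\HC$. Each $m\in\ZZ^n$ that annihilates $P$
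gives a holomorphic function $m(v)=\sum m_jz_j$ on $O$, and the characters $s^m$
cut out the subtorus $\exp(2\pi iP)$. Write $m=m^+-m^-$ with $m^\pm\in\NN^n$.
Then $Z_h$ is the part over $U^*$ of the closed analytic set of all
$(s,v,\nu)\in U\times O\times V$ that satisfy
\[
  s^{m^+}=e^{2\pi i\,m(v)}s^{m^-},\qquad \nu_0=\beta(s,v),\qquad s_j\nu_j=N_j\nu_0
\]
for all such $m$ and all $j$. Thus $\overline{Z_h}$ is analytic, and agrees with
$Z_h$ over $U^*$.

Every point of $Z_h$ can be represented with $z\in\Sigma$, after moving $h$ in
its monodromy orbit. By Lemma~\ref{lem:compare} and Theorem~\ref{thm:finite},
only finitely many distinct sets $Z_h$ have points over a given bounded open
subset of $V$, and the coordinate $v$ is bounded on these points. The union of
the $\overline{Z_h}$ is therefore a closed analytic set that is proper over
$U\times V$. By Remmert's proper mapping theorem, its image $Z\subseteq U\times V$
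is analytic.

Over $U^*$, the set $Z$ is the image of $\chi\circ\eps$, and $\chi$ is injective.
Hence the image of $\eps$ is exactly the part of $\chi^{-1}(Z)$ over $U^*$, and
its closure is analytic.

\subsection{The general case}

Let $f\colon Y\to X$ be a proper surjective holomorphic mapping between complex
manifolds, with $Y_0=f^{-1}(X_0)$ dense in $Y$. We claim that
Theorem~\ref{thm:main} for $f^*\shH$ implies Theorem~\ref{thm:main} for $\shH$.

Let $\Mmod'$ and $\eps'$ be the objects associated with $f^*\shH$. By the
functoriality result in \cite[Lemma~2.21]{Sch12}, the natural isomorphism of
Hodge bundles on $Y_0$ extends to a morphism
\[
  F_{-1}\Mmod'\to f^*F_{-1}\Mmod.
\]
(The setting there is $F_0$ in weight $-1$. Our case is a direct summand of it,
as one sees by tensoring $\shH$ with the first homology of a fixed elliptic
curve.) We obtain holomorphic mappings
\[
  T(F_{-1}\Mmod)\xleftarrow{\ p\ }Y\times_XT(F_{-1}\Mmod)
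  \xrightarrow{\ q\ }T(F_{-1}\Mmod'),
\]
where $p$ is proper and surjective, and $q$ is an isomorphism over $Y_0$. If $E$
and $E'$ are the images of $\eps$ and $\eps'$, then $p^{-1}(E)=q^{-1}(E')$. This
set is dense in the part of $q^{-1}(\overline{E'})$ over $Y_0$, and so its
closure is analytic when $\overline{E'}$ is. That closure is mapped by $p$ onto
$\overline{E}$, and the claim follows from Remmert's theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statement is local on $X$. By resolution of singularities and the claim, we
may assume that $X=\Delta^n$ and $X_0\supseteq(\Delta^*)^n$, and work near the
origin. Replacing $X_0$ by $(\Delta^*)^n$ changes neither $\Mmod$ nor the closure
in question. The monodromy is quasi-unipotent \cite[Lemma~4.5]{Schmid}. After
pulling back by $s_j\mapsto s_j^e$ for a sufficiently divisible $e$, it becomes
unipotent, with logarithms that preserve $\HZ$. The result now follows from
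\S\ref{par:NC} and a second application of the claim.
\end{proof}

\subsection{The finite extension}

For completeness, we recall how the construction in \cite{Sch14} is finished.

\begin{corollary}\label{cor:extension}
The mapping $\eps$ extends to a finite holomorphic mapping
$\overline{T}_{\ZZ}(K)\to T(F_{-1}\Mmod)$, where $\overline{T}_{\ZZ}(K)$ is a
normal analytic space in which $\TZ(K)$ is open and dense. The extension is
unique up to isomorphism.
\end{corollary}

\begin{proof}
The equality in \eqref{eq:Q} bounds the Hodge norm of $h$ in terms of $K$ and the
Hodge norm of $\eps(x,h)$. Over a small ball in $X_0$, the sheets of $\TZ(K)$ are
therefore mapped to a locally finite family of graphs of holomorphic sections.
Let $W$ be the normalization of the closure in Theorem~\ref{thm:main}, and $W_0$
its part over $X_0$. Over the ball, $W_0$ is the disjoint union of the distinct
graphs, and so $\TZ(K)\to W_0$ is a finite unramified covering. By the theorem of
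Grauert and Remmert \cite[VI.3.3]{SCV7}, such a covering of the complement of a
nowhere dense analytic subset in a normal space extends uniquely to a finite
branched covering with normal total space. This gives
$\overline{T}_{\ZZ}(K)\to W$.

Any other extension factors through $W$ by normality. Its part over $X_0$ equals
$\TZ(K)$, because $\eps$ is proper over $X_0$. Uniqueness therefore follows from
the same theorem.
\end{proof}

\end{document}
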